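\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\spece}{\spec_\mathrm{ess}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oprob}[theorem]{Open problem}

\title[Essential spectrum for variable shell interactions]{The essential spectrum of Dirac operators with variable shell interactions on hypersurfaces of optimal regularity}
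\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks[3]

\begin{abstract}
We consider Dirac operators in $\rr^n$, $n\ge2$, with electrostatic and Lorentz scalar shell interactions on a compact $C^2$ hypersurface. For arbitrary real $C^1$ couplings, which may be critical on any closed subset, we prove self-adjointness and compute the essential spectrum. It depends on the curvature, on the gradient of the couplings, and on the side from which they approach the critical values. In particular, a single critical point produces essential spectrum in the gap, and a transversal crossing fills the gap. For constant couplings this extends the formula of Benhellal and Pankrashkin from smooth surfaces in $\rr^3$ to $C^2$ hypersurfaces in $\rr^n$. The regularity is sharp: for $C^{1,1}$ hypersurfaces one inclusion of the formula survives, but the other one fails in every dimension.
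\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$ and $m\in\rr$, and let $\alpha_1,\dots,\alpha_n,\beta$ be pairwise anticommuting $N\times N$ matrices which are hermitian and unitary. For a vector $v\in\rr^n$ write $\alpha_v:=v_1\alpha_1+\dots+v_n\alpha_n$. The differential expression
\[
D:=-i\sum_{j=1}^n\alpha_j\partial_j+m\beta
\]
with domain $H^1(\rr^n,\cc^N)$ is the free Dirac operator $H_0$. It is self-adjoint in $L^2(\rr^n,\cc^N)$, and $\spec H_0$ is the complement in $\rr$ of the gap $(-|m|,|m|)$. We are interested in the singular perturbations
\[
H=H_0+V\delta_\Sigma,\qquad V:=\ep+\mu\beta .
\]
Here $\Sigma$ is the boundary of a bounded open set $\Omega_+$ of class at least $C^{1,1}$, and the electrostatic and Lorentz scalar couplings $\ep,\mu:\Sigma\to\rr$ are at least Lipschitz.

Put $\Omega_-:=\rr^n\setminus\overline{\Omega_+}$ and let $\nu$ be the outer unit normal of $\Omega_+$. The elements of
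\[
\cD:=\big\{u\in L^2(\rr^n,\cc^N):\ Du\in L^2(\rr^n\setminus\Sigma,\cc^N)\big\}
\]
have traces $u_\pm\in H^{-1/2}(\Sigma,\cc^N)$ from $\Omega_\pm$, and we abbreviate
\[
[u]:=i\alpha_\nu(u_+-u_-),\qquad \{u\}:=\tfrac12(u_++u_-).
\]
The precise definition of $H$ is
\[
Hu:=Du\ \text{ in }\rr^n\setminus\Sigma,\qquad \dom H:=\big\{u\in\cD:\ [u]+V\{u\}=0\big\}.
\]
The transmission condition is elliptic except on the \emph{critical set}
\[
\Gamma:=\{x\in\Sigma:\ q(x)=0\},\qquad q:=\tfrac14(\ep^2-\mu^2)-1 .
\]

These operators go back to \cite{DES,AMV1,AMV2}, and they have mostly been studied for $n\in\{2,3\}$. If $\Gamma=\emptyset$, then $H$ is self-adjoint with $\spece H=\spec H_0$; see \cite{BEHL,BHSS} for constant couplings, and \cite{Rab,GUV} for variable ones and for the role of ellipticity. For constant critical couplings, self-adjointness on $C^2$ surfaces was obtained in \cite{BH,OV} for $\mu=0$ and in \cite{Ben} in general. On a smooth curve such couplings add the point $-m\mu/\ep$ to the essential spectrum \cite{BHOP}, and the nature of this point is examined in \cite{BCF}. For $C^\infty$ surfaces in $\rr^3$ with principal curvatures $\kappa_1,\kappa_2$, Benhellal and Pankrashkin \cite{BP} proved that
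\begin{equation}\label{eq-BP}
\spece H=\spec H_0\cup\Big[-\frac{m\mu}{\ep}-\frac{A_\Sigma}{2|\ep|},\,-\frac{m\mu}{\ep}+\frac{A_\Sigma}{2|\ep|}\Big]
\end{equation}
with $A_\Sigma=\max|\kappa_1-\kappa_2|$.

Two recent papers continue this line. Behrndt, Benhellal, Holzmann and Pankrashkin \cite{BBHP} found the same points and intervals for operators in bounded domains of $\rr^2$ and $\rr^3$, with $\Sigma$ smooth and the couplings constant on each component. Benhellal, Bruneau and Miranda \cite{BBM} treated variable couplings with $\Gamma=\Sigma$ on a smooth planar curve in a constant magnetic field. They identified the new essential spectrum as the range of $-m\mu/\ep$, and they noted that variable couplings are a more delicate matter for $n=3$. We know of no computation of $\spece H$ for variable critical couplings with $n\ge3$, for $\emptyset\ne\Gamma\ne\Sigma$ with $\Sigma$ connected, or for critical couplings on general compact $C^2$ hypersurfaces.

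Our main result covers all these cases. To state it, let $S_x:=\mathrm d\nu|_x$ be the shape operator in $T_x\Sigma$, with eigenvalues $\kappa_1(x),\dots,\kappa_{n-1}(x)$, and let
\[
g:=\tfrac14(\ep\nabla\mu-\mu\nabla\ep),
\]
where $\nabla$ is the tangential gradient. On $\Gamma$ one has $|\mu|<|\ep|$ and $g=\nabla\operatorname{artanh}(\mu/\ep)$. For a unit vector $\omega\in T_x\Sigma$ let $P_\omega$ be the orthogonal projector onto $\omega^\perp$ in $T_x\Sigma$, and put
\[
a:=P_\omega S_x\omega,\qquad b:=P_\omega g(x),\qquad |a\wedge b|:=\sqrt{|a|^2|b|^2-\langle a,b\rangle^2}.
\]
With each $x\in\Gamma$ we associate two subsets of $\rr$:
\begin{align*}
\cM(x)&:=\Big\{\pm\sqrt{|a|^2+|b|^2\pm2|a\wedge b|}:\ \omega\in T_x\Sigma,\ |\omega|=1\Big\}\quad\text{(independent signs)},\\
I(x)&:=\{0\}\cup\big\{s\ne0:\ x\text{ lies in the closure of }\{sq>0\}\big\}.
\end{align*}
Thus $I(x)$ is one of $\{0\}$, $[0,\infty)$, $(-\infty,0]$, $\rr$, according to the signs taken by $q$ near $x$.

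\begin{theorem}\label{thm1}
Let $n\ge2$, let $\Sigma$ be of class $C^2$, and let $\ep,\mu\in C^1(\Sigma,\rr)$ be arbitrary. Then $H$ is self-adjoint and $\spece H=\spec H_0\cup J$, where
\[
J:=\bigcup_{x\in\Gamma}\big\{\lambda\in\rr:\ \ep(x)\lambda+m\mu(x)\in\cM(x)+I(x)\big\}.
\]
\end{theorem}

\begin{corollary}\label{cor2}
Under the assumptions of Theorem~\ref{thm1}:
\begin{enumerate}
\item[(a)] If $\ep,\mu$ are constant and $\ep^2-\mu^2=4$, then \eqref{eq-BP} holds with
\[
A_\Sigma:=\esssup_{x\in\Sigma}\ \max_{j,k}\big|\kappa_j(x)-\kappa_k(x)\big|.
\]
\item[(b)] For $m\neq0$, one has $\spece H=\spec H_0$ if and only if $\Gamma=\emptyset$.
\item[(c)] If $q$ takes both signs in each neighborhood of some point, then $\spec H=\rr$.
\end{enumerate}
\end{corollary}

The quantity $A_\Sigma$ is defined and finite for every $C^{1,1}$ hypersurface, so it is natural to expect \eqref{eq-BP} in that class. Our second result shows that exactly one half of this expectation is correct.

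\begin{theorem}\label{thm3}
Let $n\ge2$ and let $\Sigma$ be of class $C^{1,1}$.
\begin{enumerate}
\item[(a)] $H$ is self-adjoint for all Lipschitz functions $\ep,\mu:\Sigma\to\rr$.
\item[(b)] For constant $\ep,\mu$ with $\ep^2-\mu^2=4$, the right-hand side of \eqref{eq-BP} is contained in $\spece H$.
\item[(c)] There is such a $\Sigma$, of class $C^\infty$ outside one point, for which the inclusion in \textup{(b)} is strict for every such pair $(\ep,\mu)$ as soon as $|m|$ is large enough.
\end{enumerate}
\end{theorem}

We do not determine the whole essential spectrum in the last situation.

\begin{oprob}
Describe $\spece H$ for constant critical couplings on a general compact $C^{1,1}$ hypersurface.
\end{oprob}

\begin{remark}
For $n=2$ one has $\cM(x)=\{0\}$. If $\Gamma=\Sigma$, then $J$ is the range of $-m\mu/\ep$, as in the magnetic problem of \cite{BBM}. For $n=3$, in an orthonormal basis of principal directions,
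\[
\cM(x)=\Big\{\pm\sqrt{(\kappa_1-\kappa_2)^2\omega_1^2\omega_2^2+(g_1\omega_2-g_2\omega_1)^2}:\ \omega_1^2+\omega_2^2=1\Big\}.
\]
So $J$ cannot be obtained by freezing the couplings in \eqref{eq-BP}. For instance, on a sphere $\cM(x)=[-|g(x)|,|g(x)|]$, while $0\notin\cM(x)$ whenever $(\kappa_1-\kappa_2)g_1g_2\ne0$.
\end{remark}

The proofs are organized as follows. In Section~\ref{sec-prep} we pass to an operator $1+X$ on $\Sigma$ and set up a symbol calculus suitable for low regularity. In Section~\ref{sec-symb} we show that $X^2-1=q+E$ with $E$ of order $-1$, and we compute the symbol of $E$. This identity takes the place of the Schur complement used in \cite{BP}. The device of multiplying by the conjugate factor and exploiting the anticommutator with $\alpha_\nu$ comes from \cite{AMV1}. The smoothing property of this anticommutator on $C^2$ surfaces is known from \cite{BH,OV}, and the idea that its principal symbol governs the essential spectrum is due to \cite{BP}. Section~\ref{sec-red} contains the proofs of Theorem~\ref{thm3}(a), Theorem~\ref{thm1} and Corollary~\ref{cor2}. The rest of Theorem~\ref{thm3} is proved in Section~\ref{sec-c11}.

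\section{Preparations for the proofs}\label{sec-prep}

Unless more is required, $\Sigma$ is $C^{1,1}$ and $\ep,\mu$ are Lipschitz. We put $d:=n-1$ and $\widetilde V:=\ep-\mu\beta$, so that $V\widetilde V=4(1+q)$. For $|s|\le1$ let $\cH^s:=H^s(\Sigma,\cc^N)$, with norm $\|\cdot\|_s$. Lipschitz functions are multipliers in these spaces.

We begin with standard facts on layer potentials, cf.\ \cite{AMV1,BHSS,OV}. The traces on $\cD$ are defined through Green's formula, which gives
\begin{equation}\label{green}
\langle Du,v\rangle-\langle u,Dv\rangle=\langle\{u\},[v]\rangle-\langle[u],\{v\}\rangle,\qquad u\in\cD,\ v\in H^1(\rr^n\setminus\Sigma).
\end{equation}
Let $\gamma:H^1(\rr^n)\to\cH^{1/2}$ be the trace map and $\cE$ a bounded right inverse of $\gamma$. Fix $\lambda\in\cc$ with $m^2-\lambda^2>0$; we will need $\lambda=i$ and $\lambda$ in the gap. Define
\[
\Phi:=(H_0-\lambda)^{-1}\gamma^*:\cH^{-1/2}\to L^2(\rr^n),\qquad C\varphi\equiv C_\lambda\varphi:=\{\Phi\varphi\},\qquad X:=VC.
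\]
Then $\|\Phi\varphi\|_{L^2}\asymp\|\varphi\|_{-1/2}$, and $C$ is bounded in $\cH^{-1/2}$. By \eqref{green}, every $u\in\cD$ has a unique decomposition $u=w+\Phi\varphi$ with $w\in H^1(\rr^n)$ and $\varphi\in\cH^{-1/2}$. Here $\varphi=[u]$ and $(D-\lambda)u=(H_0-\lambda)w$ in $\rr^n\setminus\Sigma$. Hence
\begin{equation}\label{domH}
w+\Phi\varphi\in\dom H\quad\Longleftrightarrow\quad(1+X)\varphi=-V\gamma w.
\end{equation}

For $\varphi\in\cH^{1/2}$, decompose the function $u=1_{\Omega_+}\cE(-i\alpha_\nu\varphi)$. One finds that $\Phi\varphi\in H^1(\rr^n\setminus\Sigma)$ and
\begin{equation}\label{Cform}
C\varphi=\Big(\tfrac12-\gamma(H_0-\lambda)^{-1}1_{\Omega_+}(D-\lambda)\cE\Big)(-i\alpha_\nu\varphi).
\end{equation}
So $C$ is also bounded in $\cH^{1/2}$. By \eqref{green}, $C_\lambda$ in $\cH^{-1/2}$ is the adjoint of $C_{\bar\lambda}$ in $\cH^{1/2}$. Decomposing $1_{\Omega_+}\Phi\varphi$ gives $1_{\Omega_+}\Phi=\Phi(\frac12+i\alpha_\nu C)$. Therefore $\frac12+i\alpha_\nu C$ is idempotent, that is,
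\begin{equation}\label{cald}
(\alpha_\nu C)^2=-\tfrac14 .
\end{equation}

Since $(H_0-\lambda)^{-1}=(D+\lambda)(-\Delta+m^2-\lambda^2)^{-1}$, we have $C=W+(\lambda+m\beta)K$, where
\[
K:=\gamma(-\Delta+m^2-\lambda^2)^{-1}\gamma^*,\qquad
W\varphi:=\big\{(D-m\beta)(-\Delta+m^2-\lambda^2)^{-1}\gamma^*\varphi\big\}.
\]
The operator $K:\cH^{-1/2}\to\cH^{1/2}$ is scalar and satisfies $\langle K\varphi,\varphi\rangle\asymp\|\varphi\|^2_{-1/2}$. The operator $W$ is symmetric and anticommutes with $\beta$.

Let $\cT:=\{\varphi\in\cH^{-1/2}:(1+X)\varphi\in\cH^{1/2}\}$, with the norm $\|\varphi\|_{-1/2}+\|(1+X)\varphi\|_{1/2}$. For $\varphi\in\cT$ put
\begin{equation}\label{uphi}
u_\varphi:=\cE Cr+\Phi(\varphi-r),\qquad r:=(1+X)\varphi .
\end{equation}
As $(1+X)(\varphi-r)=-VCr$, it follows from \eqref{domH} that $\varphi\mapsto u_\varphi$ is a bounded map from $\cT$ to $\dom H$ with the graph norm. A sequence in $\cH^{-1/2}$ will be called \emph{singular} if it is weakly null and its norms have a positive lower limit.

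\begin{lemma}\label{lem-weyl}
Suppose that $H$ is self-adjoint and $\lambda\in(-|m|,|m|)$. Then $\lambda\in\spece H$ if and only if there is a singular sequence $(\varphi_k)\subset\cT$ with $\|(1+X)\varphi_k\|_{1/2}\to0$.
\end{lemma}

\begin{proof}
If $w_k+\Phi\varphi_k$ is a normalized, weakly null Weyl sequence for $H-\lambda$, then $w_k\to0$ in $H^1(\rr^n)$. Thus $(\varphi_k)$ is singular, and \eqref{domH} gives the required convergence. Conversely, for $(\varphi_k)$ as in the statement one has $u_{\varphi_k}-\Phi\varphi_k\to0$ and $(H-\lambda)u_{\varphi_k}\to0$ in $L^2(\rr^n)$.
\end{proof}

\begin{remark}[Smooth approximations of $\Sigma$]\label{rmk-approx}
In a collar of a nearby $C^\infty$ hypersurface $\Sigma_0$, taken along a smooth transversal vector field, $\Sigma$ is the graph of a small function. Hence $\Sigma=F(\Sigma_0)$ for a diffeomorphism $F$ of $\rr^n$ which has the regularity of $\Sigma$ and equals the identity outside a ball. Mollification gives smooth diffeomorphisms $F_j$ which are bounded in $C^{1,1}$ and converge to $F$ in $C^{1,3/4}$. If $\Sigma$ is $C^2$, they converge in $C^2$. We use $F$ and $F_j$ to transfer all functions and operators from $\Sigma$ and $\Sigma_j:=F_j(\Sigma_0)$ to $\Sigma_0$. Smoothness on $\Sigma$ refers to this identification.
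\end{remark}

We use the basic theory of classical pseudodifferential operators on $\Sigma_0$ as in \cite[Chap.~7]{Tay}, with $\widehat f(\xi)=\int e^{-i\langle y,\xi\rangle}f(y)\,\mathrm dy$. Define:
\begin{itemize}
\item $\Psi^0$, the closure of the classical operators of order $0$ for the sum of the operator norms in $\cH^{1/2}$ and $\cH^{-1/2}$;
\item $\Psi^{-1}$, the closure of the classical operators of order $-1$ for the operator norm $\cH^{-1/2}\to\cH^{1/2}$.
\end{itemize}
Then $\Psi^0$ is an algebra and $\Psi^{-1}$ is an ideal in it. Lipschitz functions belong to $\Psi^0$, because the $C^{0,3/4}$ norm dominates the multiplier norm in $\cH^{\pm1/2}$.

The essential norm of a classical operator of order $s-t$ from $\cH^s$ to $\cH^t$ is comparable to the supremum of its principal symbol over the unit covectors \cite{See}. So the principal symbol extends by continuity to $\Psi^0$ and $\Psi^{-1}$, and it remains multiplicative. We denote it by $\sigma_B$. It is continuous and homogeneous of degree $0$ or $-1$ respectively. We identify $T^*\Sigma$ with $T\Sigma$ through the induced metric and record the values of symbols at unit vectors $\omega\in T_x\Sigma$. If $(\varphi_k)$ is weakly null in $\cH^{-1/2}$, then
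\begin{equation}\label{essnorm}
\limsup\|B\varphi_k\|_{t}\lesssim\sup|\sigma_B|\cdot\limsup\|\varphi_k\|_{-1/2},
\end{equation}
where $t=-\frac12$ for $B\in\Psi^0$ and $t=\frac12$ for $B\in\Psi^{-1}$.

The passage to non-smooth $\Sigma$ rests on a standard dyadic estimate. For a kernel $k$ which is smooth off the diagonal of $\Sigma_0\times\Sigma_0$, put
\[
|k|_{\ell}:=\max_{i,j\in\{0,1\}}\ \sup_{x\ne y}\ |x-y|^{i+j-\ell}\,\big|\nabla_x^i\nabla_y^jk(x,y)\big| .
\]
Note that $|kk'|_{\ell+\ell'}\lesssim|k|_\ell|k'|_{\ell'}$, and that each variable is differentiated at most once.

\begin{lemma}\label{lem-kernel}
For $0<s<1$, the integral operator with kernel $k$ maps $\cH^{s-1}$ to $\cH^s$ with norm at most $c_s|k|_{1-d}$.
\end{lemma}

\begin{proof}
Let $|k|_{1-d}=1$. A smooth dyadic partition of unity splits the operator into $\sum_{l\ge0}T_l$, where the kernel of $T_l$ is supported in $|x-y|\asymp2^{-l}$. The Schur test gives $\|T_l\|_{\cH^{-j}\to\cH^i}\lesssim2^{l(i+j-1)}$ for $i,j\in\{0,1\}$. (For $j=1$, write an element of $\cH^{-1}$ as $f_0+\operatorname{div}f$ with $f_0,f\in L^2$ and integrate by parts.) Let $\Pi_p$ be the spectral projector of $(1-\Delta_{\Sigma_0})^{1/2}$ for $[2^p,2^{p+1})$. Choosing the best $i,j$ we obtain
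\[
2^{sp+(1-s)r}\,\|\Pi_pT_l\Pi_r\|_{L^2\to L^2}\lesssim2^{-c|p-l|-c|r-l|},\qquad c:=\min(s,1-s).
\]
After summation over $l$, the right-hand side is a matrix in $(p,r)$ with bounded row and column sums. It is therefore bounded in $\ell^2$.
\end{proof}

\section{Principal symbols}\label{sec-symb}

Write the gradient of the decaying fundamental solution of $-\Delta+m^2-\lambda^2$ as $-\rho(|x|)x$. For bounded $r>0$ one has
\[
\rho(r)=\rho_0(r)\big(1+O(r)\big),\qquad \rho_0(r):=\frac1{|\mathbb S^{d}|\,r^n},\qquad |\rho^{(j)}(r)|\lesssim r^{-n-j}.
\]
If $\Sigma$ is $C^\infty$, then $W$ is the principal value operator with kernel $i\rho(|x-y|)\alpha_{x-y}$. In that case $W$ and $K$ are classical operators of orders $0$ and $-1$, and principal symbols are obtained as the Fourier transforms, in the tangent space, of the leading parts of the kernels \cite[Chap.~7, Sec.~11]{Tay}. We will use the formula
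\begin{equation}\label{riesz}
\big(\mathrm{p.v.}\ i\rho_0(|y|)\,y_j\big)^{\wedge}(\xi)=\frac{\xi_j}{2|\xi|}\quad\text{in }\rr^d .
\end{equation}

\begin{lemma}\label{lem-WK}
One has $W\in\Psi^0$ and $K\in\Psi^{-1}$, with $\sigma_W=\frac12\alpha_\omega$ and $\sigma_K=\frac12$. Consequently $X\in\Psi^0$ and $\sigma_X=\frac12V\alpha_\omega$.
\end{lemma}

\begin{proof}
For the operators $W_j,K_j$ of the smooth hypersurfaces $\Sigma_j$ these symbols are the classical ones. It suffices to prove that $W_j\to W$ and $K_j\to K$ in the relevant norms.

Pull back by $F_j$ in $\rr^n$. Then $\gamma$ and $1_{\Omega_+}$ no longer depend on $j$, and $\cE$ can be chosen independent of $j$. The coefficients of $D-\lambda$ and of the quadratic form of $-\Delta+m^2-\lambda^2$ converge uniformly. Hence the inverses converge in the norms $L^2\to H^1$ and $H^{-1}\to H^1$ respectively. The normals and the densities of the surface measures converge in $C^{0,3/4}$, and thus as multipliers in $\cH^{\pm1/2}$. This proves the claim for $K_j$. By \eqref{Cform} the operators $C$ converge in norm in $\cH^{1/2}$, and by duality they converge in $\cH^{-1/2}$. The claim for $W_j$ follows.
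\end{proof}

The next statement concerns commutators and the anticommutator
\[
Z:=\alpha_\nu W+W\alpha_\nu .
\]
For smooth surfaces in $\rr^3$ the symbol of $Z$ was found in \cite{BP}.

\begin{theorem}\label{thm-symb}
\textup{(a)} Let $f$ be a scalar Lipschitz function and $\frac12\le s<1$. Then $[W,f]$ and $Z$ are bounded from $\cH^{s-1}$ to $\cH^s$, and $Z$ has the weakly singular kernel
\begin{equation}\label{kZ}
k_Z(x,y)=i\rho(|x-y|)\Big(\alpha_{\nu(x)-\nu(y)}\,\alpha_{x-y}+2\langle\nu(y),x-y\rangle\Big).
\end{equation}

\textup{(b)} Let $\Sigma$ be $C^2$, let $f\in C^1(\Sigma)$, and let $B$ be a scalar classical operator of order $0$. Then $[W,f]$, $[B,f]$ and $Z$ belong to $\Psi^{-1}$, and
\[
\sigma_{[W,f]}=-\tfrac i2\,\alpha_{P_\omega\nabla f},\qquad
\sigma_{[B,f]}=-i\,\nabla f\cdot\nabla_\xi\sigma_B,\qquad
\sigma_Z=-\tfrac i2\,\alpha_a\alpha_\omega .
\]
\end{theorem}

\begin{proof}
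Assume first that $F$ and $f$ are smooth. The first two symbols are then given by the commutator rule, and \eqref{kZ} follows from the anticommutation relations. The leading part of $k_Z$ at $x$ is
\begin{equation}\label{leadZ}
i\rho_0(|y|)\big(\alpha_{S_xy}\alpha_y-\langle S_xy,y\rangle\big)=i\rho_0(|y|)\sum_{j\ne k}\kappa_j\,y_jy_k\,\alpha_{e_j}\alpha_{e_k},\qquad y\in T_x\Sigma,
\end{equation}
where $(e_j)$ is an orthonormal eigenbasis of $S_x$. Applying $i\partial_{\xi_k}$ to \eqref{riesz}, we see that its Fourier transform at $\omega$ equals
\[
-\tfrac i2\sum_{j\ne k}\kappa_j\omega_j\omega_k\,\alpha_{e_j}\alpha_{e_k}
=-\tfrac i2\big(\alpha_{S_x\omega}\alpha_\omega-\langle S_x\omega,\omega\rangle\big)=-\tfrac i2\alpha_a\alpha_\omega .
\]

Now take the approximations $F_j$, and smooth functions $f_j\to f$ with bounded Lipschitz norms; in case (b) let $f_j\to f$ in $C^1$. On $\Sigma_0$, the kernels of $[W_j,f_j]$ and $Z_j$ are sums of products of the following factors.
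\begin{itemize}
\item The factor $\rho(|F_j(x)-F_j(y)|)$ is a Cauchy sequence for $|\cdot|_{-n}$. This uses only the convergence of the diffeomorphisms in $C^1$ and the bounds for $\rho',\rho'',\rho'''$.
\item The differences $F_j(x)-F_j(y)$, $\nu_j(x)-\nu_j(y)$, $f_j(x)-f_j(y)$ are bounded for $|\cdot|_1$, and the surface density at $y$ is bounded for $|\cdot|_0$. In case (b) all of them are Cauchy sequences.
\item The factor $t_j(x,y):=\langle\nu_j(y),F_j(x)-F_j(y)\rangle$ vanishes on the diagonal. Since $\nu_j\perp\nabla F_j$,
\[
\nabla_xt_j=\langle\nu_j(y)-\nu_j(x),\nabla F_j(x)\rangle,\qquad\nabla_yt_j=\langle\nabla\nu_j(y),F_j(x)-F_j(y)\rangle,
\]
and $\nabla_x\nabla_yt_j=\langle\nabla\nu_j(y),\nabla F_j(x)\rangle$. So $t_j$ is bounded for $|\cdot|_2$, and it is a Cauchy sequence in case (b).
\end{itemize}
As $2-n=1-d$, both kernels are bounded for $|\cdot|_{1-d}$, and they are Cauchy sequences in case (b). The latter also holds for the kernel $k_B(x,y)(f_j(y)-f_j(x))$ of $[B,f_j]$, since the kernel $k_B$ of $B$ satisfies $|k_B|_{-d}<\infty$.

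By the proof of Lemma~\ref{lem-WK}, these operators converge to $[W,f]$, $Z$ and $[B,f]$ in the norm of $\Psi^0$. Lemma~\ref{lem-kernel} now gives the bounds in (a), and \eqref{kZ} persists by dominated convergence. In case (b) the same lemma gives convergence in $\Psi^{-1}$, and the formulas for the symbols pass to the limit.
\end{proof}

For $x\in\Gamma$ and a unit vector $\omega\in T_x\Sigma$ introduce
\[
z:=\ep(x)\lambda+m\mu(x),\qquad M(x,\omega):=-i\alpha_\nu\alpha_a-i\alpha_b\beta\alpha_\omega .
\]

\begin{lemma}\label{lem-E}
One has $X^2-1=q+E$ with a bounded operator $E:\cH^{-1/2}\to\cH^{1/2}$. Under the assumptions of Theorem~\ref{thm1} one has $E\in\Psi^{-1}$, and
\[
\sigma_E=M+z\,\sigma_X\quad\text{at all $(x,\omega)$ with $x\in\Gamma$ and $P_\omega\nabla q(x)=0$.}
\]
\end{lemma}

\begin{proof}
The identity holds with $E=V(CV-\widetilde VC)C+4(1+q)(C^2-\frac14)$. From $W\beta=-\beta W$ and \eqref{cald} we get
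\begin{align*}
CV-\widetilde VC&=[W,\ep]+[W,\mu]\beta+(\lambda+m\beta)(KV-\widetilde VK),\\
C^2-\tfrac14&=\alpha_\nu\big(Z+\alpha_\nu(\lambda+m\beta)K+(\lambda+m\beta)K\alpha_\nu\big)C.
\end{align*}
The mapping properties follow from Lemma~\ref{lem-WK} and Theorem~\ref{thm-symb}.

At the points in question $\ep P_\omega\nabla\ep=\mu P_\omega\nabla\mu$, so $P_\omega\nabla\ep=\mu b$ and $P_\omega\nabla\mu=\ep b$. Therefore
\[
\sigma_E=\tfrac12V\big(-\tfrac i2\alpha_b\beta V+\mu(\lambda\beta+m)\big)\alpha_\omega+2\alpha_\nu\big(-\tfrac i2\alpha_a\alpha_\omega+\lambda\alpha_\nu\big)\alpha_\omega .
\]
Since $V\alpha_b=\alpha_b\widetilde V$ and $V\widetilde V=4$, the terms containing $a$ or $b$ add up to $M$. The other terms give $\frac12V(\mu\lambda\beta+\mu m+\lambda\widetilde V)\alpha_\omega=z\sigma_X$.
\end{proof}

\begin{lemma}\label{lem-M}
Let $x\in\Gamma$. The matrix $M(x,\omega)$ is hermitian and commutes with the involution $\sigma_X(x,\omega)$. Each of its eigenspaces contains a vector $v\neq0$ with $\sigma_Xv=-v$. Moreover, $\bigcup_{|\omega|=1}\spec M(x,\omega)=\cM(x)$.
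\end{lemma}

\begin{proof}
We have $\sigma_X^2=\frac14V\widetilde V=1$. The vectors $a,b$ are orthogonal to $\nu$ and $\omega$. Hence $M$ is hermitian, commutes with $\beta$ and $\alpha_\omega$, and anticommutes with $\alpha_\nu$. As $\beta$ anticommutes with $\sigma_X$, the first two claims follow. Furthermore $\spec M=-\spec M$, and
\[
M^2=|a|^2+|b|^2-\alpha_\nu[\alpha_a,\alpha_b]\beta\alpha_\omega .
\]
The last term vanishes if $a$ and $b$ are collinear, which settles the case $n\le3$. Otherwise it equals $\pm2|a\wedge b|\,\alpha_\nu\alpha_e\alpha_{e'}\beta\alpha_\omega$, where $e,e'$ is an orthonormal basis of the span of $a,b$. This product of five matrices is an involution. For $n\ge5$ it anticommutes with $\alpha_{e''}$ for a unit vector $e''\perp\nu,e,e',\omega$, so both of its eigenvalues $\pm1$ occur.

For $n=4$, identify $T_x\Sigma$ with $\rr^3$. Then $M^2=|a|^2+|b|^2+2\det(a,b,\omega)\Upsilon$ with an involution $\Upsilon$ which is independent of $\omega$ and may be scalar. Put $T_\pm\omega:=S_x\omega\pm g\times\omega$. Then
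\[
|a|^2+|b|^2\pm2\det(a,b,\omega)=|P_\omega T_\pm\omega|^2 .
\]
Each $T_\pm$ has a real eigenvector. So $|P_\omega T_\pm\omega|$ takes exactly the values between $0$ and the maximum of $\langle T_\pm\omega,\omega'\rangle$ over orthonormal pairs $\omega,\omega'$. Since $T_-$ is the transpose of $T_+$, both signs give the same set of values, and the claim follows.
\end{proof}

\section{Analysis of the reduced operator}\label{sec-red}

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(a)}]
Take $\lambda=i$. We first show that $\cH^{1/2}$ is dense in $\cT$. Let $\varphi\in\cT$. By Lemma~\ref{lem-E},
\[
q\varphi=(X-1)(1+X)\varphi-E\varphi\in\cH^{1/2}.
\]
We claim that there are smooth $\psi_k$ with $\psi_k\to\varphi$ in $\cH^{-1/2}$ and $q\psi_k\to q\varphi$ in $\cH^{1/2}$. By a partition of unity it is enough to work in $\rr^d$, where we mollify $\varphi$. By Friedrichs' lemma, the commutators of the mollifiers with the Lipschitz function $q$ are uniformly bounded from $L^2$ to $H^1$ and tend to $0$ strongly. By duality and interpolation they are uniformly bounded from $H^{-1/2}$ to $H^{1/2}$, so they tend to $0$ strongly there as well. This proves the claim.

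Put $\varphi_k:=\frac12(1+X)\varphi+\frac12(1-X)\psi_k\in\cH^{1/2}$. Then
\[
\varphi_k-\varphi=\tfrac12(1-X)(\psi_k-\varphi),\qquad(1+X)(\varphi_k-\varphi)=-\tfrac12(q+E)(\psi_k-\varphi),
\]
so $\varphi_k\to\varphi$ in $\cT$.

Let $H'$ be the restriction of $H$ to $\dom H\cap H^1(\rr^n\setminus\Sigma)$. When $v$ runs through $\dom H'$, the mean $\{v\}$ runs through all of $\cH^{1/2}$. Hence \eqref{green} gives $(H')^*=H$. Let $u\in\dom H$. Then $\varphi:=[u]\in\cT$ by \eqref{domH}. With $\varphi_k$ as above and the notation \eqref{uphi}, the functions $u+u_{\varphi_k-\varphi}$ converge to $u$ in the graph norm. Their jumps lie in $\cH^{1/2}$, so they belong to $\dom H'$. Thus $H$ is the closure of $H'$, and $H^*=(H')^*=H$.
\end{proof}

Weyl sequences for $H_0$ escaping to infinity show that $\spec H_0\subset\spece H$. Theorem~\ref{thm1} therefore follows from Lemmas~\ref{lem-upper} and~\ref{lem-lower} below. In both of them the assumptions of that theorem are in force and $\lambda\in(-|m|,|m|)$.

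\begin{lemma}\label{lem-upper}
If $\lambda\notin J$, then $\lambda\notin\spece H$.
\end{lemma}

\begin{proof}
We have $\nabla q=0$ on $\Gamma$, for otherwise some $I(x)$, and with it $J$, would be $\rr$. Let $(\varphi_k)\subset\cT$ be weakly null in $\cH^{-1/2}$ with $\|(1+X)\varphi_k\|_{1/2}\to0$. By Lemma~\ref{lem-weyl} we must show that $\|\varphi_k\|_{-1/2}\to0$. By the density just proved we may assume $\varphi_k\in\cH^{1/2}$.

\emph{Step 1: localization to $\Gamma$.} Lemma~\ref{lem-E} gives $\|(q+E)\varphi_k\|_{1/2}\to0$. Since $E$ is compact in $\cH^{-1/2}$, we get $\|q\varphi_k\|_{-1/2}\to0$. Hence $\|(1-\chi)\varphi_k\|_{-1/2}\to0$ for every smooth $\chi$ equal to $1$ near $\Gamma$. Apply \eqref{essnorm} to $B\chi$, with $0\le\chi\le1$ and $\supp\chi$ shrinking to $\Gamma$. For $B$ and $t$ as in \eqref{essnorm} this shows:
\begin{equation}\label{vanish}
\text{if $\sigma_B=0$ over $\Gamma$, then $\|B\varphi_k\|_t\to0$.}
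\end{equation}

\emph{Step 2: freezing the symbols.} Fix $(x_0,\omega_0)$ with $x_0\in\Gamma$, and let $X_0,E_0,M_0,z$ be the values of $\sigma_X,\sigma_E,M,z$ at this point. For each eigenvalue $t$ of $M_0$, Lemma~\ref{lem-M} gives $s_t:=z-t\notin I(x_0)$. This means that $s_t\ne0$ and $s_tq\le0$ near $x_0$.

Given $\delta>0$, choose an open neighborhood $\cU$ of $(x_0,\omega_0)$ in the unit sphere bundle on which
\[
|\sigma_X-X_0|\le\delta,\qquad|\sigma_E-E_0|\le\delta,\qquad s_tq\le0\ \text{ for all }t\in\spec M_0 .
\]
Let $B$ be a scalar classical operator of order $0$ with $\supp\sigma_B\subset\cU$. After multiplying $B$ on the left by a cutoff function, we may assume that $\psi_k:=B\varphi_k$ is supported in the projection of $\cU$ to $\Sigma$. Put $L:=\limsup\|\psi_k\|_{-1/2}$. We show that $L=0$ if $\delta$ is small.

The commutator $[B,X]\in\Psi^0$ has zero symbol. By Theorem~\ref{thm-symb}, the commutator $[B,q+E]\in\Psi^{-1}$ has the symbol $-i\nabla q\cdot\nabla_\xi\sigma_B$, which vanishes over $\Gamma$. So \eqref{vanish} yields
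\[
\|(1+X)\psi_k\|_{-1/2}\to0,\qquad\|(q+E)\psi_k\|_{1/2}\to0 .
\]
Take a scalar $B'\in\Psi^0$ whose symbol has values in $[0,1]$, is supported in $\cU$, and equals $1$ on $\supp\sigma_B$. Then $\|\psi_k-B'\psi_k\|_{-1/2}\to0$. Applying \eqref{essnorm} to $(X-X_0)B'$ and $(E-2E_0K)B'$ we obtain
\begin{equation}\label{frozen}
\limsup\|(1+X_0)\psi_k\|_{-1/2}\lesssim\delta L,\qquad\limsup\|(q+2E_0K)\psi_k\|_{1/2}\lesssim\delta L .
\end{equation}
Here and below the constants do not depend on $\delta$, $\cU$ or $B$.

\emph{Step 3: use of the sign.} The matrices $X_0$ and $M_0$ commute and are diagonalizable. Let $\Pi_t$ be their joint spectral projector for the pair of eigenvalues $(-1,t)$. By Lemma~\ref{lem-E},
\[
1=\tfrac12(1+X_0)+\sum_t\Pi_t,\qquad\Pi_tE_0=-s_t\Pi_t .
\]
Put $\phi:=\Pi_t\psi_k$. Since $s_tq\le0$ on $\supp\phi$,
\[
\|\phi\|^2_{-1/2}\lesssim2|s_t|\langle K\phi,\phi\rangle\le\big|\langle(q-2s_tK)\phi,\phi\rangle\big|
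\lesssim\|\Pi_t(q+2E_0K)\psi_k\|_{1/2}\,\|\phi\|_{-1/2}.
\]
Together with \eqref{frozen} this gives $L\lesssim\delta L$. Hence $L=0$ for small $\delta$.

Finally, cover the part of the sphere bundle over $\Gamma$ by finitely many such sets $\cU$. Choose corresponding operators $B_j$ with $\sum\sigma_{B_j}=1$ over $\Gamma$. Then $B_j\varphi_k\to0$ in $\cH^{-1/2}$, and $(1-\sum B_j)\varphi_k\to0$ by \eqref{vanish}.
\end{proof}

\begin{remark}[Concentrating test functions]\label{rmk-U}
Let $x_0\in\Sigma$. Choose smooth coordinates $y\in\rr^d$ centered at $x_0$ which identify $\rr^d$ isometrically with $T_{x_0}\Sigma$, and a cutoff $\chi$ in this chart with $\chi=1$ near $0$. Given $y_k\to0$ and $\tau_k\to+\infty$, put
\[
U_k\psi(y):=\tau_k^{n/2}\chi(y)\,\psi\big(\tau_k(y-y_k)\big).
\]
Let $\cS_0$ be the space of functions $\psi$ with $\widehat\psi\in C_c^\infty(\rr^d\setminus\{0\})$. We write $\Op(\sigma)$ for the Fourier multiplier by $\sigma(x_0,\xi)$, put $\Lambda:=\Op(|\xi|)$, and denote by $\|\cdot\|$ the norm of $L^2(\rr^d)$. By scaling, for $\psi\in\cS_0$, $f\in H^1(\rr^d)$, $|s|\le1$ and large $k$,
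\begin{equation}\label{Unorm}
\|U_k\psi\|_s\asymp\tau_k^{s+1/2}\|\Lambda^s\psi\|,\qquad\tau_k^{-1}\|U_kf\|_{1/2}\lesssim\|f\|_{H^1},
\end{equation}
with constants independent of $\psi$ and $f$. In particular $(U_k\psi)$ is weakly null in $\cH^{-1/2}$. Moreover,
\begin{equation}\label{UB}
\begin{aligned}
\|BU_k\psi-U_k\Op(\sigma_B)\psi\|_{-1/2}&\to0&&\text{for }B\in\Psi^0,\\
\|BU_k\psi-\tau_k^{-1}U_k\Op(\sigma_B)\psi\|_{1/2}&\to0&&\text{for }B\in\Psi^{-1}.
\end{aligned}
\end{equation}
For classical $B$ this follows by rescaling the full symbol. It extends to the closures because, for fixed $\psi$, each of the two terms is bounded uniformly in $k$ by a multiple of the norm of $B$.
\end{remark}

\begin{lemma}\label{lem-lower}
If $\lambda\in J$, then $\lambda\in\spece H$.
\end{lemma}

\begin{proof}
Choose $x_0\in\Gamma$ with $z\in\cM(x_0)+I(x_0)$. We distinguish two cases.
\begin{enumerate}
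\item[(i)] $\nabla q(x_0)=0$. By Lemma~\ref{lem-M} we can write $z=t+s$ with $t\in\spec M(x_0,\omega_0)$ for some $\omega_0$, and $s\in I(x_0)$. By the definition of $I(x_0)$ there are $y_k\to0$ and $\tau_k\to+\infty$ with $\tau_kq(y_k)=s$. Put $\ell(y):=s$.
\item[(ii)] $\nabla q(x_0)=c\,\omega_0$ with $c>0$ and $|\omega_0|=1$. We may assume that $\omega_0$ is the first basis vector. Take any $t\in\spec M(x_0,\omega_0)$, and put $s:=z-t$, $y_k:=0$, $\tau_k:=k$ and $\ell(y):=cy_1$.
\end{enumerate}
In both cases $P_{\omega_0}\nabla q(x_0)=0$. By Lemmas~\ref{lem-E} and~\ref{lem-M} there is a unit vector $v$ with
\begin{equation}\label{vv}
\sigma_X(x_0,\omega_0)v=-v,\qquad\sigma_E(x_0,\omega_0)v=-sv .
\end{equation}

Extend $q$ from $\supp\chi$ to a function in $C_c^1(\rr^d)$. For $\psi\in\cS_0$ we have $\tau_kq(y_k+\cdot/\tau_k)\psi\to\ell\psi$ in $H^1(\rr^d)$. The sequence $\varphi_k:=(X-1)U_k\psi$ is weakly null, and $(1+X)\varphi_k=(q+E)U_k\psi$. By \eqref{Unorm} and \eqref{UB},
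\begin{equation}\label{model}
\begin{aligned}
\liminf\|\varphi_k\|_{-1/2}&\gtrsim\big\|\Lambda^{-1/2}\big(\Op(\sigma_X)-1\big)\psi\big\|,\\
\limsup\|(1+X)\varphi_k\|_{1/2}&\lesssim\big\|\Lambda^{1/2}\big(\ell+\Op(\sigma_E)\big)\psi\big\| .
\end{aligned}
\end{equation}

Next we find scalar functions $f_j\in\cS_0$ such that $\xi/|\xi|\to\omega_0$ uniformly on $\supp\widehat f_j$ and
\[
\|\Lambda^{-1/2}f_j\|=1,\qquad\|\Lambda^{1/2}(\ell-s\Lambda^{-1})f_j\|\to0 .
\]
In case (i) it suffices to let $\supp\widehat f_j$ shrink to the point $\omega_0$. In case (ii) write $\xi=(\xi_1,\xi')$ and take, for $\xi_1>0$ and up to normalization,
\[
\widehat f_j(\xi):=\xi_1^{-is/c}\,\theta(j^{-1}\log\xi_1)\,\theta_1(j\xi'),
\]
with non-zero $\theta\in C_c^\infty(0,1)$ and $\theta_1\in C_c^\infty(\rr^{d-1})$; the last factor is omitted for $d=1$. On the Fourier side $\ell$ acts as $ic\,\partial_{\xi_1}$, and
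\[
\Big(ic\,\partial_{\xi_1}-\frac s{|\xi|}\Big)\widehat f_j=s\Big(\frac1{\xi_1}-\frac1{|\xi|}\Big)\widehat f_j+\frac{ic}{j\xi_1}\,\xi_1^{-is/c}\,\theta'(j^{-1}\log\xi_1)\,\theta_1(j\xi').
\]
On the support $|\xi|=\xi_1(1+O(j^{-2}))$. Hence $\|\Lambda^{1/2}(\ell-s\Lambda^{-1})f_j\|\lesssim j^{-1}\|\Lambda^{-1/2}f_j\|$, as required.

Insert $\psi=f_jv$ into \eqref{model}. By \eqref{vv} and the continuity of the symbols, the first right-hand side tends to $2$ and the second one to $0$. For each $j$ choose $k$ so large that both estimates hold up to an error $1/j$ and that $\|\varphi_k\|_{-1}\le1/j$. By \eqref{Unorm} the resulting diagonal sequence can also be taken bounded in $\cH^{-1/2}$. It is then singular, and Lemma~\ref{lem-weyl} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\begin{proof}[Proof of Corollary~\ref{cor2}]
(a) Here $b=0$ and $I(x)=\{0\}$. The number $|a|^2=\sum\kappa_j^2\omega_j^2-(\sum\kappa_j\omega_j^2)^2$ is the variance of the $\kappa_j$ with weights $\omega_j^2$. As $\omega$ varies, it fills the interval $[0,\frac14\max_{j,k}(\kappa_j-\kappa_k)^2]$.

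(b) If $\Gamma=\emptyset$, then $J=\emptyset$. If $\Gamma$ has a boundary point $x$ in $\Sigma$, then $I(x)$ contains $[0,\infty)$ or $(-\infty,0]$. Since $\cM(x)=-\cM(x)$, we get $0\in\cM(x)+I(x)$. In the remaining case $\Gamma$ is a non-empty union of components of $\Sigma$. Then $g(x)=0$ at a maximum point $x$ of $\mu/\ep$ on $\Gamma$, and $0\in\cM(x)$ as in (a). In either case $J$ contains the point $-m\mu(x)/\ep(x)$, which lies in the gap.

(c) Such a point $x$ belongs to $\Gamma$ and has $I(x)=\rr$.
\end{proof}

\section{Analysis of the $C^{1,1}$ case}\label{sec-c11}

In this section $\Sigma$ is $C^{1,1}$ and $\ep,\mu$ are constants with $q=0$. We write $\equiv$ for equality modulo compact operators from $\cH^{-1/2}$ to $\cH^{1/2}$. By \eqref{essnorm}, elements of $\Psi^{-1}$ with zero symbol are such operators. Put
\[
Y:=4W^2-1=(VW)^2-1 .
\]
Insert $C=W+(\lambda+m\beta)K$ into \eqref{cald} and into $E=X^2-1$. By Lemma~\ref{lem-WK}, the operators $(\alpha_\nu W)^2+\frac14$ and $E-Y$ belong to $\Psi^{-1}$. Their symbols are, respectively,
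\[
\tfrac14\big(\alpha_\omega(\lambda+m\beta)-(\lambda-m\beta)\alpha_\omega\big)=0,\qquad
\tfrac14V\big(\widetilde V(\lambda-m\beta)+V(\lambda+m\beta)\big)\alpha_\omega=z\sigma_X .
\]
Since $\alpha_\nu ZW=W^2+(\alpha_\nu W)^2$, we obtain
\begin{equation}\label{YZ}
Y\equiv4\alpha_\nu ZW,\qquad E\equiv Y+2zKX .
\end{equation}
Thus $R:=(2K)^{-1}Y$ is a bounded self-adjoint operator in $\cH^{-1/2}$ with the scalar product $\langle2K\cdot,\cdot\rangle$. By the resolvent identity, a change of $m^2-\lambda^2$ alters $W$ and $K$ by compact operators from $\cH^{-1/2}$ to $\cH^{1/2}$. Hence $\spece R$ does not depend on $m,\lambda,\ep,\mu$.

\begin{lemma}\label{lem-R}
If $\lambda\in\rr$ and $z=\ep\lambda+m\mu\in\spece R$, then $\lambda\in\spece H$.
\end{lemma}

\begin{proof}
We may assume $|\lambda|<|m|$. Take a singular sequence $(\psi_k)$ with $\|(Y-2zK)\psi_k\|_{1/2}\to0$. The matrix $\beta$ commutes with $Y$ and $K$, and $(1-VW)+\beta(1-VW)\beta=2$. After passing to a subsequence and possibly replacing $\psi_k$ by $\beta\psi_k$, we can therefore assume that $\phi_k:=(1-VW)\psi_k$ is singular.

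Since $VW$ commutes with $Y$ and $[VW,K]\equiv0$, we have $\|(Y-2zK)\phi_k\|_{1/2}\to0$. Further, $(1+VW)\phi_k=-Y\psi_k$, and both $Y$ and $X-VW$ are compact in $\cH^{-1/2}$. So $\|(1+X)\phi_k\|_{-1/2}\to0$, and \eqref{YZ} gives $\|E\phi_k\|_{1/2}\to0$. The sequence $\varphi_k:=(X-1)\phi_k=-2\phi_k+o(1)$ is singular and satisfies $(1+X)\varphi_k=E\phi_k$. Now apply Lemma~\ref{lem-weyl}.
\end{proof}

We study $R$ with the test functions of Remark~\ref{rmk-U}. Suppose that
\begin{equation}\label{blow}
\tau_k\big(\nu(y_k+y/\tau_k)-\nu(x_0)\big)\to-\nabla h(y)\quad\text{locally uniformly in }y\in\rr^d
\end{equation}
for some smooth real function $h$. The rescaled kernels $\tau_k^{1-d}k_Z(y_k+y/\tau_k,\,y_k+y'/\tau_k)$ are uniformly $O(|y-y'|^{1-d})$, and they converge pointwise to
\begin{equation}\label{kh}
i\rho_0(|y-y'|)\Big(2\big(h(y)-h(y')-\langle\nabla h(y'),y-y'\rangle\big)-\alpha_{\nabla h(y)-\nabla h(y')}\,\alpha_{y-y'}\Big).
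\end{equation}
For the scalar term of \eqref{kZ} this is seen from the following identity in the chart, in which $y_t:=y'+t(y-y')$:
\[
\langle\nu(y'),F(y)-F(y')\rangle=\int_0^1\big\langle\nu(y')-\nu(y_t),\,\mathrm dF(y_t)(y-y')\big\rangle\,\mathrm dt .
\]
Let $Z_h$ be the operator in $\rr^d$ with kernel \eqref{kh}.

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(b)}]
At almost every $x_0$ the normal is differentiable and $S_{x_0}$ is symmetric. Then \eqref{blow} holds with $y_k=0$ and $h(y)=-\frac12\langle S_{x_0}y,y\rangle$. The operator $Z_h$ is the convolution with \eqref{leadZ}, so on $\cS_0$ it is the Fourier multiplier by $-i\alpha_a\alpha_\omega/(2|\xi|)$, where $\omega=\xi/|\xi|$.

Let $\psi\in\cS_0$ and $r_k:=ZU_k\psi-\tau_k^{-1}U_kZ_h\psi$. We have $|k_Z(x,y)|\lesssim|x-y|^{1-d}$ and $|\nabla_yk_Z(x,y)|\lesssim|x-y|^{-d}$. Since $\psi$ decays rapidly and has integral zero,
\[
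|ZU_k\psi(x)|\lesssim\tau_k^{n/2-1}\big(1+\tau_k|x-x_0|\big)^{-d},\qquad x\in\Sigma .
\]
Dominated convergence in the rescaled variable gives $\|r_k\|_0=o(\tau_k^{-1/2})$. Theorem~\ref{thm-symb}(a) and \eqref{Unorm} give $\|r_k\|_{3/4}=O(\tau_k^{1/4})$. By interpolation $\|r_k\|_{1/2}\to0$. Combining this with \eqref{Unorm}, \eqref{UB} and \eqref{YZ}, we get for every $t\in\rr$
\[
(Y-2tK)U_k\psi=\tau_k^{-1}U_k\Op\Big(\frac{-i\alpha_\nu\alpha_a-t}{|\xi|}\Big)\psi+o(1)\quad\text{in }\cH^{1/2}.
\]

For a given $\omega_0$, the matrix $-i\alpha_\nu\alpha_a$ has the eigenvalues $t=\pm|a|$. Let $v$ be a corresponding eigenvector. Taking $\psi=f_jv$ as in case (i) of Lemma~\ref{lem-lower} and passing to a diagonal sequence, we see that $\pm|a|\in\spece R$. Now vary $\omega_0$ and $x_0$, as in the proof of Corollary~\ref{cor2}(a). Since $\spece R$ is closed, it contains $[-A_\Sigma/2,A_\Sigma/2]$. Lemma~\ref{lem-R} finishes the proof.
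\end{proof}

On a $C^{1,1}$ hypersurface the limit $h$ in \eqref{blow} need not be quadratic, and this is the source of the counterexample. Assume that $\nu(x_0)=e_n$ and that \eqref{blow} holds with $h\in C_c^\infty(\rr^d)$. By \eqref{UB}, \eqref{YZ} and dominated convergence, for $\psi\in\cS_0$,
\begin{equation}\label{forms}
\begin{aligned}
\langle2KU_k\psi,U_k\psi\rangle&\to\|\Lambda^{-1/2}\psi\|^2,\\
\langle YU_k\psi,U_k\psi\rangle&\to Q_h(\psi):=4\langle\alpha_nZ_h\Op(\sigma_W)\psi,\psi\rangle .
\end{aligned}
\end{equation}

We compute $Q_h$. The commutator $[\Lambda,h]$ has the principal value kernel $2\rho_0(|y-y'|)(h(y)-h(y'))$. Together with \eqref{riesz}, this shows that on the Fourier side $Z_h$ has the kernel $(2\pi)^{-d}\,\widehat h(\xi-\eta)$ multiplied by
\[
i(|\xi|-|\eta|)-i\langle\omega,\xi-\eta\rangle+\tfrac i2\alpha_{\xi-\eta}(\alpha_\omega-\alpha_{\omega'})=\tfrac i2(|\xi|-|\eta|)(1-\alpha_\omega\alpha_{\omega'}),
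\]
where $\omega:=\xi/|\xi|$ and $\omega':=\eta/|\eta|$. For $4\alpha_nZ_h\Op(\sigma_W)$ the corresponding factor is
\begin{equation}\label{factor}
(|\xi|-|\eta|)\big(G(\xi)-G(\eta)\big),\qquad G(\xi):=-i\alpha_n\alpha_{\xi/|\xi|}.
\end{equation}
In other words,
\begin{equation}\label{Qh}
Q_h(\psi)=\big\langle[\Op(G),[\Lambda,h]]\psi,\psi\big\rangle .
\end{equation}
Expanding the commutators shows that $Q_h(\psi)$ is the integral of $h$ against a real Schwartz function which depends only on $\psi$. So \eqref{Qh} defines $Q_h(\psi)$ for all continuous $h$ of polynomial growth.

Let $A(h)$ be the essential supremum of the difference between the largest and the smallest eigenvalue of $\nabla^2h$. This is a translation invariant seminorm.

\begin{lemma}\label{lem-h}
For each $n\ge2$ there are a real $h\in C_c^\infty(\rr^d)$ and $\psi\in\cS_0$ such that $\|\Lambda^{-1/2}\psi\|=1$ and $Q_h(\psi)>\frac12A(h)$.
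\end{lemma}

\begin{proof}
For $n=2$ one has $A(h)=0$, while \eqref{factor} is non-zero for $\xi\eta<0$, $|\xi|\ne|\eta|$. So $Q_h(\psi)\ne0$ for some $h$ and $\psi$, and it remains to choose the sign of $h$.

Let $n\ge3$. For small $\delta>0$ consider first
\[
h_0(y):=-y_1y_2+\delta f(y_2),
\]
where $f$ is the periodic function of mean zero with $f''(t)=2\sgn\cos(\sqrt3\,t)$. Almost everywhere, the non-zero eigenvalues of $\nabla^2h_0$ are $\frac12\delta f''\pm\sqrt{1+\delta^2}$, and they have opposite signs. Hence
\begin{equation}\label{Ah0}
\tfrac12A(h_0)=\sqrt{1+\delta^2}\le1+\tfrac12\delta^2 .
\end{equation}
Also $f(t)=\sum_{l\text{ odd}}f_le^{i\sqrt3\,lt}$, with real coefficients satisfying $|f_l|=4/(3\pi|l|^3)$.

For $\xi=|\xi|(\cos\phi,\sin\phi,0,\dots,0)$ write $G(\phi)=G_1\cos\phi+G_2\sin\phi$, where $G_j:=-i\alpha_n\alpha_j$ are anticommuting hermitian involutions. Let $G'$ be the derivative with respect to $\phi$. Choose a unit vector $v_0$ with $G_2v_0=v_0$, and define the unit vectors $v(\phi):=\cos\frac\phi2\,v_0-\sin\frac\phi2\,G_1v_0$. A direct computation gives
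\begin{equation}\label{spin}
G'(\phi)v(\phi)=v(\phi),\qquad\big(G(\phi)-G(0)\big)v(0)=2\sin\tfrac\phi2\;v(\phi).
\end{equation}
The operator $[\Op(G),[\Lambda,-y_1y_2]]$ is the Fourier multiplier by $\partial_1G\,\partial_2|\xi|+\partial_2G\,\partial_1|\xi|$. At the above $\xi$ this equals $|\xi|^{-1}\cos(2\phi)\,G'(\phi)$.

For $l\in\{0,\pm1,\pm3\}$ let $\xi_l:=(1,\sqrt3\,l,0,\dots,0)$. Denote its length by $c_l=\sqrt{1+3l^2}$ and its polar angle by $\phi_l\in(-\frac\pi2,\frac\pi2)$, so that $\cos\phi_l=1/c_l$. Take a scalar function $\theta$ with $\widehat\theta\in C_c^\infty(\rr^d)$ and $\|\theta\|=1$, and real numbers $u_l$ with $u_0=1$. For large $L$,
\[
\psi_L(y):=L^{-d/2}\theta(y/L)\sum_lu_l\,c_l^{1/2}e^{i\langle\xi_l,y\rangle}v(\phi_l)
\]
belongs to $\cS_0$. Let $L\to\infty$. Then $\|\Lambda^{-1/2}\psi_L\|^2\to\sum u_l^2$. Since $f$ has only odd harmonics, in the limit it couples only the index $0$ with the indices $l\ne0$. By \eqref{factor} and \eqref{spin},
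\[
Q_{h_0}(\psi_L)\to\sum_lu_l^2-\sum_{l\ne0}p_lu_l^2+2\delta\sum_{l\ne0}b_lu_l,
\]
where
\[
p_l:=1-\cos2\phi_l=\frac{2(c_l^2-1)}{c_l^2},\qquad b_l:=2f_l\,c_l^{1/2}(c_l-1)\sin\frac{\phi_l}2 .
\]
Note that $b_l^2=2f_l^2(c_l-1)^3$ and $f_l^2=16/\big(\pi^2l^2(c_l^2-1)^2\big)$. Choose $u_l:=\delta b_l/p_l$ for $l\ne0$. Then the quotient $Q_{h_0}(\psi_L)/\|\Lambda^{-1/2}\psi_L\|^2$ tends to $1+\Xi\delta^2+O(\delta^4)$, where
\[
\Xi:=\sum_{l\ne0}\frac{b_l^2}{p_l}=\sum_{l\ne0}\frac{16\,c_l^2}{\pi^2l^2(c_l+1)^3}=\frac{32}{\pi^2}\Big(\frac4{27}+\frac{28}{9(1+\sqrt{28})^3}\Big).
\]
Since $(1+\sqrt{28})^3<6.3^3<252$ and $\pi^2<10$,
\[
\Xi>\frac{32}{10}\Big(\frac4{27}+\frac1{81}\Big)=\frac{416}{810}>\frac12 .
\]
In view of \eqref{Ah0} we can fix a small $\delta$ and then a large $L$ so that the normalized function $\psi:=\psi_L/\|\Lambda^{-1/2}\psi_L\|$ satisfies $Q_{h_0}(\psi)>\frac12A(h_0)$.

It remains to cut off and smooth $h_0$. Let $\chi_0:\rr\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_T(y):=\chi_0(\log|y|/\log T)$. As $h_0=O(|y|^2)$ and $\nabla h_0=O(|y|)$ at infinity,
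\[
\nabla^2(\chi_Th_0)=\chi_T\nabla^2h_0+O(1/\log T)
\]
uniformly. So $A(\chi_Th_0)\le A(h_0)+o(1)$ and $Q_{\chi_Th_0}(\psi)\to Q_{h_0}(\psi)$ as $T\to\infty$. Finally, mollification does not increase $A$, and it changes $Q$ arbitrarily little.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(c)}]
Take $h,\psi$ from Lemma~\ref{lem-h} and put $Q:=Q_h(\psi)>0$. Let $\Sigma_0$ be a smooth closed hypersurface which contains a neighborhood of $0$ in the hyperplane $\{x_n=0\}$ and has the outer normal $e_n$ there. After a dilation we may assume $A_{\Sigma_0}<2Q$. Let $\Sigma$ be obtained by replacing the flat piece by the graph of
\[
\widetilde h(y):=\sum_{k\ge k_0}\tau_k^{-2}\,h\big(\tau_k(y-y_k)\big),\qquad y_k:=2^{-k}e_1,\quad\tau_k:=4^k .
\]
For large $k_0$ the summands have disjoint supports. Hence $\Sigma$ is $C^{1,1}$, and it is $C^\infty$ outside the point $x_0:=0$. We have $\nabla\widetilde h=O(4^{-k_0})$, so the principal curvatures of the graph differ from the eigenvalues of $-\nabla^2\widetilde h$ by $O(4^{-k_0})$. As $A(\widetilde h)=A(h)<2Q$, we can fix $k_0$ such that $A_\Sigma<2Q$.

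In Remark~\ref{rmk-approx} use this $\Sigma_0$ and a diffeomorphism with $F(y,0)=(y,\widetilde h(y))$ near $0$. Then \eqref{blow} holds for the given $h$, $y_k$ and $\tau_k$. By \eqref{forms}, the Rayleigh quotients of $R$ along the singular sequence $(U_k\psi)$ converge to $Q$. Consequently
\[
z_*:=\max\spece R\ \ge\ Q\ >\ \tfrac12A_\Sigma .
\]
By Lemma~\ref{lem-R}, the point $\lambda_*:=(z_*-m\mu)/\ep$ belongs to $\spece H$. It lies outside the interval in \eqref{eq-BP}. It also lies in the gap as soon as $|m|(|\ep|-|\mu|)>z_*$, and $z_*$ does not depend on $m$. For such $m$ the inclusion in (b) is strict.
\end{proof}

\end{document}
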